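# A short proof that circular T saves exactly one type level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das proved that circular system T with types of level at most $n$ corresponds to Gödel's T with recursors of level at most $n+1$. We give a short direct proof. A counting argument ranks the states of a circular derivation by tuples of numbers. It follows that the equations of the derivation have a provably unique solution in $T_{n+1}$. This one fact gives the translation into $T_{n+1}$ and verifies the translation back.

## 1. The theorem

### The systems

The systems are those of Das [5]. Types are built from $N$ by $\to$, with $\mathrm{lev}(N)=0$ and $\mathrm{lev}(\sigma\to\tau)=\max(1+\mathrm{lev}\,\sigma,\mathrm{lev}\,\tau)$. Fix $n\ge0$ and call a type *low* if its level is at most $n$. A type has level at most $n+1$ exactly when all its argument types are low.

A sequent $\Gamma\Rightarrow\tau$ stands for the type $\Gamma\to\tau$. Each instance $\mathsf r$ of a rule below is a constant. Applied to terms $g,h$ for its premisses (as many as there are), it gives a term $f$ for its conclusion, subject to the equation shown.

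| Rule | Premisses | Conclusion | Equation |
|---|---|---|---|
| id | | $\sigma\Rightarrow\sigma$ | $fx=x$ |
| 0 | | $\Rightarrow N$ | $f=0$ |
| s | | $N\Rightarrow N$ | $fx=\mathsf sx$ |
| ex | $\Gamma,\sigma,\rho,\Delta\Rightarrow\tau$ | $\Gamma,\rho,\sigma,\Delta\Rightarrow\tau$ | $f\vec xxy\vec y=g\vec xyx\vec y$ |
| wk | $\Gamma\Rightarrow\tau$ | $\Gamma,\sigma\Rightarrow\tau$ | $f\vec xx=g\vec x$ |
| cntr | $\Gamma,\sigma,\sigma\Rightarrow\tau$ | $\Gamma,\sigma\Rightarrow\tau$ | $f\vec xx=g\vec xxx$ |
| cut | $\Gamma\Rightarrow\sigma$ and $\Gamma,\sigma\Rightarrow\tau$ | $\Gamma\Rightarrow\tau$ | $f\vec x=h\vec x(g\vec x)$ |
| L | $\Gamma\Rightarrow\rho$ and $\Gamma,\sigma\Rightarrow\tau$ | $\Gamma,\rho\to\sigma\Rightarrow\tau$ | $f\vec xz=h\vec x(z(g\vec x))$ |
| R | $\Gamma,\sigma\Rightarrow\tau$ | $\Gamma\Rightarrow\sigma\to\tau$ | $f\vec xy=g\vec xy$ |
| cond | $\Gamma\Rightarrow\tau$ and $\Gamma,N\Rightarrow\tau$ | $\Gamma,N\Rightarrow\tau$ | $f\vec x0=g\vec x$, $\ f\vec x(\mathsf sy)=h\vec xy$ |

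A *position* is an entry $N$ of an antecedent. A position of the conclusion is *linked* to a position of a premiss if the equation fills both with the same variable. In addition, the two displayed positions of cond are joined by a *progress link*. A *thread* is a chain of links.

A *graph* is a finite set of nodes. Each node $v$ carries a rule instance $\mathsf r_v$ whose sequents contain only low types. For its $i$th premiss it has an edge to a node $v_i$ with that conclusion. The graph is *progressing* if every infinite path has a tail carrying a thread with infinitely many progress links.

A *$CT_n$-coderivation* is the tree obtained by unfolding a progressing graph from a node. Its distinct subtrees again form a progressing graph.

All our theories have classical logic, equality at all types, the successor axioms and the equations of their constants. They have the induction rule for quantifier-free formulas and the extensionality rule ER: from $\vdash s\vec x=t\vec x$, with $\vec x$ fresh, infer $\vdash s=t$.

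- $T_{n+1}$ has the rule constants other than cond. It also has recursors with value type of level at most $n+1$, satisfying $\mathsf{rec}\,gh\vec x0=g\vec x$ and $\mathsf{rec}\,gh\vec x(\mathsf sy)=h\vec xy(\mathsf{rec}\,gh\vec xy)$.
- $CT_n$ has all rule constants and a constant for each $CT_n$-coderivation $D$. If $D$ has last rule $\mathsf r$ and immediate subtrees $D_1,\dots,D_l$, then $D=\mathsf rD_1\dots D_l$ is an axiom. (Das identifies the two sides.)
- $J$ is the joint theory, written $CT_n,\mathsf{rec}_{n+1}$ in [5].

**Theorem.**

**(A)** For every closed $T_{n+1}$-term $t$ of level at most $n+1$ there is a $CT_n$-coderivation $D$ with $J\vdash t=D$.

**(B)** There is a translation $*$, replacing cond and the coderivations by closed $T_{n+1}$-terms of the same types, such that for all terms $t$ and formulas $\varphi$ of $J$,
$$J\vdash t=t^*,\qquad\text{and}\qquad J\vdash\varphi\ \text{ implies }\ T_{n+1}\vdash\varphi^*.$$
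In particular, $*$ interprets $CT_n$ in $T_{n+1}$.

By (B), the full set-theoretic model of $T_{n+1}$ expands uniquely to a model of $J$. In it, $CT_n$ and $T_{n+1}$ define the same functionals of level at most $n+1$.

### Previous results

The level-by-level correspondence is due to Das [5], and I know of no other proof of it.

Statement (A), with its joint theory, is exactly his formulation of the direction from $T_{n+1}$ to $CT_n$ [5, §5]. He proves it by partial cut elimination and a translation verified rule by rule. Neither his paper nor this one proves $J$ conservative over $CT_n$.

For the converse he obtains definability of the type 1 functions, and an interpretation of the type 1 equational theory through Gödel codes [5, §§6–7]. That proof formalises confluence and two term models in second-order arithmetic. It then uses the provability of the progress condition in $\mathsf{RCA}_0$, which rests on Büchi automata [6], and Parsons' extraction theorem [13]. At all types he obtains definability in $T$, without a stated level bound, from theorems of Kreisel and Arai [5, §8.6].

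Kuperberg, Pinault and Pous [9] proved the correspondence for type 1 functions without levels. The direct translations of Leigh and Wehr [12] and of Grotenhuis and Otten [7] unfold annotated proofs. They concern provability in predicate logic rather than equations between programs.

### What is new

Both directions here follow from one statement, Proposition 3, which rests on two short lemmas. The only outside result used for the Theorem is the existence of long normal forms in the simply typed λ-calculus. The proof needs no automata, Ramsey's theorem, confluence, formalised models or program extraction.

Statement (B) is also new: it is an ordinary interpretation, of all formulas at all types. Section 6, which the Theorem does not need, recovers Das's coded statements as well.

Several ideas have precedents.

- The progress condition is size-change termination [11]. Lexicographic descent and ranking functions for it were obtained by Ben-Amram [3, 4] and Lee [10].
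- The proof of Lemma 1 appears to be new. It adapts the count of standard pairs of a monomial ideal [15]; compare [14].
- Reducing lexicographic recursion to higher-type recursion is classical [16].
- The graph in Section 5 is essentially Das's, built in the manner of λ-lifting [8]. Its verification by uniqueness is new.

### Conventions

$U$ denotes either $T_{n+1}$ or $J$. It has λ-abstraction, from $K=\mathsf{wk}\,\mathsf{id}$ and $S=\mathsf{ex}\,\mathsf{cut}$, and by ER it proves all βη-equalities. It contains primitive recursive arithmetic, PRA.

We extend $0$, $+$ and definition by cases pointwise to all types. This defines a term $\mathsf{cond}^*$ that satisfies the equations of cond, and $J$ proves $\mathsf{cond}=\mathsf{cond}^*$. Inside $T_{n+1}$ we read cond as $\mathsf{cond}^*$.

ER may be used under a primitive recursive hypothesis $P$. Indeed, if $P\to f\vec x=g\vec x$ is provable with $\vec x$ fresh, then ER equates "if $P$ then $f$ else $g$" with $g$. Hence $P\to f=g$.

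Tuples of numbers are compared lexicographically.

## 2. A rank

Fix a progressing graph with at most $k$ positions at each node. A *state* $a$ is a node together with a number $a_i$ for each of its positions $i$. We code states by numbers.

Write $a\rightsquigarrow b$ if some edge leads from the node of $a$ to that of $b$, and $b_j\le a_i$ for each of its links from $i$ to $j$, strictly for a progress link.

**Lemma 1.** There is a primitive recursive map $r$ from states to $\mathbb N^{k+1}$ such that PRA proves: if $a\rightsquigarrow b$, then $r(b)<r(a)$.

*Proof.* A *partial state* $p$ is a node with numbers at some of its positions. Its *size* is the number of positions filled. Write $q\subseteq p$ if $q$ results from $p$ by erasing values.

For a state $a$, put $p\prec a$ if there is a nonempty path from the node of $a$ to that of $p$ with the following property:

> Whenever a thread runs along the whole path from $i$ to $j$, the value $p_j$ is defined and $p_j\le a_i$, strictly if the thread has a progress link.

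Then:

1. $a\rightsquigarrow b$ implies $b\prec a$.
2. If $q\prec a$ and $q\subseteq p$, then $p\prec a$.
3. If $p\prec a$, this remains true after erasing all values of $p$ above $\max a$ (where $\max\emptyset=0$).
4. If $p\prec b$ and $b\prec a$, then $p\prec a$.
5. $a\not\prec a$.

Facts 1–3 are immediate, and fact 4 follows by concatenating paths. For fact 5, suppose a cycle witnesses $a\prec a$, and repeat it forever. A tail of this path has a thread with infinitely many progress links. If the thread ends successive rounds at positions $i_0,i_1,\dots$, then $a_{i_0}\ge a_{i_1}\ge\cdots$ with infinitely many strict steps. This is impossible.

Let $B(a)=\{p:p\prec a\}$, and define $r=(r_0,\dots,r_k)$ by
$$r_j(a)=\text{the number of $\subseteq$-minimal elements of $B(a)$ of size $j$.}$$
By fact 3, minimal elements have all values at most $\max a$. So these numbers are finite.

Suppose $a\rightsquigarrow b$. By facts 1, 4 and 5, $B(b)\subseteq B(a)$ and $b\in B(a)\setminus B(b)$. Choose $p\in B(a)\setminus B(b)$ of least size $j$.

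The two sets agree below size $j$. Hence $r_i(b)=r_i(a)$ for $i<j$, and every minimal element of $B(b)$ of size $j$ is minimal in $B(a)$. The element $p$ is also minimal in $B(a)$: a smaller one would lie in $B(b)$, and fact 2 would put $p$ there too. Thus $r_j(b)<r_j(a)$.

It remains to check that PRA suffices. Whether $p\prec a$ depends only on the two nodes, the domain of $p$, and the relative order of the values. So $\prec$ is given by a fixed finite table.

Once nodes and domains are fixed, each of facts 1–5 is a true quantifier-free statement about the order of finitely many numbers. PRA proves it by listing their possible orderings. In particular, the argument about infinite paths is never formalised.

The rest of the proof is counting within the finite set of partial states with values at most $\max(a,b)$, which PRA can do. ∎

For example, abstract Ackermann's recursion to one node with two loops. One decreases the first argument, and the other keeps it and decreases the second. The minimal elements of $B(x,y)$ are $(c,-)$ for $c<x$ and $(x,c)$ for $c<y$. So $r(x,y)=(0,x,y)$.

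## 3. Recursion along a rank

Let $\rho=N\to\tau$ have level at most $n+1$, and let $r:\mathbb N\to\mathbb N^d$ be primitive recursive. For $f:\rho$ and a primitive recursive condition $P$, put
$$f[P]=\lambda b.\ \text{if }P(b)\text{ then }fb\text{ else }0.$$
A term $\Phi:\rho\to\rho$ of $U$, possibly with free variables, is *$r$-guarded* if, for fresh $f$ and $a$,
$$U\vdash\ \Phi fa=\Phi\,(f[r<r(a)])\,a.$$

**Lemma 2.** If $\Phi$ is $r$-guarded, there is a term $F$ of $U$ with $U\vdash F=\Phi F$. Any two such terms are provably equal in $U$.

*Proof.* We use induction on $d$. If $d=0$, guardedness says $\Phi f=\Phi0$, and the claim is clear.

Otherwise write $r=(r_0,r')$, and abbreviate $f_{<m}=f[r_0<m]$ and $f_{=m}=f[r_0=m]$. With fresh variables $m$ and $g$, put
$$\Psi_{m,g}\,f=\bigl(\Phi(g+f_{=m})\bigr)_{=m}.$$
This term is $r'$-guarded. Indeed, its value at $a$ is $0$ unless $r_0(a)=m$. In that case it uses $fb$ only where $r_0(b)=m$ and $r(b)<r(a)$, and there $r'(b)<r'(a)$.

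Let $Emg$ be the fixed point of $\Psi_{m,g}$ given by the induction hypothesis. It vanishes wherever $r_0\ne m$. With one recursor at type $\rho$, define
$$G0=0,\qquad G(m+1)=Gm+Em(Gm).$$

Let $F$ be any term, and take $m$ fresh for it. If one of the following equations is provable, then all are:

1. $F=\Phi F$;
2. $F_{=m}=\bigl(\Phi(F_{<m}+F_{=m})\bigr)_{=m}$;
3. $F_{=m}=Em(F_{<m})$;
4. $F_{=m}=Em(Gm)$.

Equations 1 and 2 are equivalent because, by guardedness, the right side of 2 equals $(\Phi F)_{=m}$. Equation 2 says that $F_{=m}$ is a fixed point of $\Psi_{m,F_{<m}}$. So it is equivalent to 3 by the induction hypothesis. Finally, since $F_{<m+1}=F_{<m}+F_{=m}$, each of 3 and 4 gives $F_{<m}=Gm$ by the induction rule, and hence gives the other.

Up to provable equality, equation 4 has exactly one solution:
$$F=\lambda a.\,E\,(r_0a)\,(G(r_0a))\,a.\qquad ∎$$

## 4. Solving a graph, and proof of (B)

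A *solution* of a graph in $U$ is a family of closed terms $f_v$ with $U\vdash f_v=\mathsf r_vf_{v_1}\dots f_{v_l}$ for all nodes $v$. By ER and case distinction, this holds exactly when the $f_v$ provably satisfy the equations in the table.

**Proposition 3.** Every progressing graph has a solution in $U$, unique up to provable equality in $U$.

*Proof.* We first pack a family $(f_v)$ into one function. Divide the full list of arguments of $f_v$ into those at positions, which form a state $a$, and the remaining ones $\vec y_v$. Write the resulting number as $f_v(a;\vec y_v)$. Let $\vec y$ be the concatenation of the disjoint lists $\vec y_v$, and put
$$\mathrm{pack}(f_v)_v=\lambda a\vec y.\begin{cases}f_v(a;\vec y_v)&\text{if $a$ is a state at $v$,}\\0&\text{if $a$ is not a state.}\end{cases}$$
All arguments are low, so the type $\rho$ of this term has level at most $n+1$.

For $f:\rho$, define $f^v$ by $f^v(a;\vec y_v)=f\,a\,0\dots0\,\vec y_v\,0\dots0$. This unpacks a packed family. Put
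$$\Phi f=\mathrm{pack}\,(\mathsf r_vf^{v_1}\dots f^{v_l})_v .$$
A fixed point of $\Phi$ unpacks to a solution, and a solution packs to a fixed point. By Lemma 2, it suffices to show that $\Phi$ is guarded by the rank $r$ of Lemma 1, extended by zero to non-states.

Let $a$ be a state at $v$. Expand $\Phi fa$ by the equation for $\mathsf r_v$, distinguishing zero from successor in the case of cond. Each $f^{v_i}$ on the right is applied to arguments for its whole antecedent. By the definition of links, their state $b$ satisfies $a\rightsquigarrow b$. So $r(b)<r(a)$, and we may replace $f$ by $f[r<r(a)]$ at each occurrence. ∎

*Proof of (B).* For a coderivation $D$, solve the graph of its subtrees in $T_{n+1}$, and let $D^*$ be the component at $D$. This solution restricts to a solution for each immediate subtree $D_i$. By uniqueness,
$$T_{n+1}\vdash D^*=\mathsf r^*D_1^*\dots D_l^*.$$
Thus $*$ sends axioms of $J$ to theorems of $T_{n+1}$. It only replaces constants by closed terms, so it also preserves every inference.

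In $J$, the subtrees of $D$ themselves form a solution of the same graph. Uniqueness gives $J\vdash D=D^*$, and hence $J\vdash t=t^*$ for every term $t$. ∎

## 5. Proof of (A)

We build a progressing graph with a solution whose component at the root is $t$. The unfoldings of its nodes form another solution in $J$. So Proposition 3 gives $J\vdash t=D$, where $D$ is the unfolding of the root.

**Normal form.** Replace the rule constants in $t$, other than $0$ and $\mathsf s$, by the λ-terms their equations prescribe. Remove the parameters of recursors using $\mathsf{rec}\,gh\vec x=\mathsf{rec}\,(g\vec x)(h\vec x)$, which is provable by induction.

Every simply typed λ-term is βη-equal to a *long normal form*, one with no β-redex in which every variable and constant is applied to all its arguments [2]. Put $t$ in this form, say $\lambda\vec x.M$.

Every body of type $N$ in $t$ then has the form $HP_1\dots P_m$. Here the *head* $H$ is $0$, $\mathsf s$, a variable, or a term
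$$H_z=\mathsf{rec}\,(\lambda\vec w.M_0)\,(\lambda y\,z\,\vec w.M_1).$$
Call such a $z$ a *recursion variable* and $y$ its *counter*. All variables other than recursion variables are *ordinary*. Rename variables to avoid clashes.

Every head has level at most $n+1$, and every ordinary variable and every argument $P_i$ is low. This follows by descending through the term. The variables $\vec x$ are low. Both $z$ and $H_z$ have level at most $n+1$, so $y$ and $\vec w$ are low. The arguments of a head of level at most $n+1$ are low, and so are the variables they abstract.

**The graph.** Write $\Gamma\rhd P$ for a node whose antecedent lists the types of the ordinary variables $\Gamma$, and whose succedent is the type of $P$. Start from $\vec x\rhd M$ and work upwards, leaving exchanges implicit.

1. Derive $\Gamma\rhd\lambda x.P$ by R from $\Gamma,x\rhd P$.
2. Derive $\Gamma\rhd HP_1\dots P_m$ by $m$ cuts from the nodes $\Gamma\rhd P_i$, suitably weakened, and $\Gamma,\vec u\rhd H\vec u$, where $\vec u$ is new. Treat this last node by step 3, 4 or 5.
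3. If $H$ is $0$, $\mathsf s$ or an ordinary variable, give the evident finite derivation from $0$, s, id, L and wk.
4. If $H=H_z$, name the new variables $y,\vec w$. Call this node $c_z$ and put $\Gamma_z=\Gamma$. Derive it by cond on $y$ from $\Gamma,\vec w\rhd M_0$ and $\Gamma,y,\vec w\rhd M_1$.
5. If $H$ is a recursion variable $z$ with counter $y$, derive the node by weakening from $\Gamma_z,y,\vec u\rhd z\vec u$. Identify the latter with $c_z$, which has the same sequent.

The construction descends through subterms, so it stops. The result is a finite tree with back edges, and all its types are low.

**The solution.** Let $\widehat P$ result from $P$ by repeatedly replacing each free recursion variable $z$ by $H_zy$, where $y$ is its counter. This stops, because the free recursion variables of $H_z$ are bound further out than $z$. Assign the closed term $\lambda\Gamma.\widehat P$ to the node $\Gamma\rhd P$. To each unnamed intermediate node assign the term that its rule prescribes.

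The equations for steps 1–3 hold by βη. Those for step 4 are the recursor equations
$$\widehat{H_z}\,0\,\vec w=\widehat{M_0},\qquad\widehat{H_z}\,(\mathsf sy)\,\vec w=\widehat{M_1}.$$
The two nodes identified in step 5 receive the same term. So this is a solution, with $t$ at the root.

**Progress.** Given an infinite path, pass to a tail containing only nodes visited infinitely often. Let $c$ be such a node nearest to the root. Leaving the subtree above $c$ would require a back edge to a node nearer the root. So the path stays in that subtree and returns to $c$ by back edges. Hence $c=c_z$ for some $z$, with counter $y$.

Since $z$ occurs only in $M_1$, each round from $c_z$ to $c_z$ takes the progress link of $y$ and then stays in the part built for $M_1$. There, variables of $\Gamma$ are discarded only in steps 3 and 5. An infinite path never enters step 3. Step 5 keeps $y$ when it returns to $c_z$. It also keeps $y$ when it returns to some $c_{z'}$ inside $M_1$, since $y\in\Gamma_{z'}$.

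So $y$ traces a thread with a progress link in every round. ∎

This completes the proof of the Theorem.

## 6. Das's coded formulation

Das states the direction from $CT_n$ to $T_{n+1}$ in terms of codes [5, §7]. We now derive those statements.

Let $\approx$ be conversion of codes of closed terms, the congruence generated by the equations of the constants. Write $\underline m$ for the $m$th numeral, and define
$$\mathrm{HR}_N=\{c:\exists m\ c\approx\underline m\},\qquad \mathrm{HR}_{\sigma\to\tau}=\{c:\forall c'\in\mathrm{HR}_\sigma\ \ cc'\in\mathrm{HR}_\tau\}.$$
Parts (i) and (ii) below use only that $\approx$ is a $\Sigma_1$ congruence containing the equations, with witnesses verifiable in PRA. So the codes may range over $CT_n$-terms or over Das's larger class of terms.

**Corollary 4.** Let $D$ be a $CT_n$-coderivation, and let $s,t$ be closed $CT_n$-terms.

(i) $I\Sigma_{n+2}$ proves $D\in\mathrm{HR}$.

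(ii) If $s,t$ have level at most 1 and $CT_n\vdash s=t$, then $T_{n+1}$ proves that $s\vec c\approx t\vec c$ for all $\vec c\in\mathrm{HR}_N$. A $T_{n+1}$-term supplies the conversion from those for $\vec c$.

(iii) If $CT_n$ proves $s=t$ without ER, then $T_{n+1}$ proves $s\approx t$ without ER.

*Proof.* (i) Use the graph of subtrees $D_v$ of $D$. Let $A(a)$ say:

> If $a$ is a state at $v$, and $\vec c\in\mathrm{HR}$ are inputs for the antecedent of $v$ with $c_i\approx\underline{a_i}$ at each position $i$, then $D_v\vec c\in\mathrm{HR}$.

HR is closed under application and conversion. So each line of the table shows that $A(a)$ holds if $A(b)$ holds for all $b$ with $a\rightsquigarrow b$.

For low $\sigma$, the set $\mathrm{HR}_\sigma$ is $\Sigma_1$ or $\Pi_{n+1}$, so $A$ is $\Pi_{n+2}$. By Lemma 1, we obtain $\forall a\,A(a)$ by $k+1$ nested $\Pi_{n+2}$-inductions, one for each coordinate of the rank. These are available in $I\Sigma_{n+2}$.

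(ii) We repeat this argument with values attached. Let $c\Vdash_Nx$ mean $c\approx\underline x$, and let $c\Vdash_{\sigma\to\tau}f$ mean
$$\forall c',x\ (c'\Vdash_\sigma x\to cc'\Vdash_\tau fx).$$
Work in intuitionistic predicate logic with induction, over the terms of $T_{n+1}$, with equations of type $N$ as the only atoms. Take as axioms the quantifier-free theorems of $T_{n+1}$ in this language. Terms provably equal in $T_{n+1}$ are then interchangeable in all formulas.

The table gives $\mathsf r\Vdash\mathsf r^*$ for every rule constant, without induction. Now let $A(a)$ say: if $\vec c\Vdash\vec x$ and $\vec x$ has state $a$ at $v$, then $D_v\vec c\Vdash D_v^*\vec x$. The argument for (i) gives $D\Vdash D^*$. Hence $s\Vdash s^*$ and $t\Vdash t^*$. By (B), $s^*\vec x=t^*\vec x$ is an axiom, so we have proved
$$\vec c\approx\underline{\vec x}\ \to\ s\vec c\approx t\vec c.\tag{†}$$

Gödel's Dialectica interpretation [1, §2] translates a formula $B$ into $\exists\vec u\,\forall\vec v\,B_0$ with $B_0$ quantifier-free. It turns a proof of $B$ into terms $\vec e$ and a quantifier-free proof of $B_0(\vec e,\vec v)$. The logical rules need only λ-terms and definition by cases. An induction needs one recursion at the types of the witnesses $\vec u$ of its formula, and one at the types of the challenges $\vec v$.

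We count levels as in [13]. The challenges of $\forall x(B\to C)$ are $x$, the witnesses of $B$ and the challenges of $C$. Its witnesses take some or all of these as arguments, and return witnesses of $C$ or challenges of $B$. By induction on $\sigma$, the formula $c\Vdash_\sigma x$ therefore has witnesses of level at most $\mathrm{lev}\,\sigma$ and challenges of smaller level.

Our induction formulas thus have low challenges and witnesses of level at most $n+1$. Packing tuples as in Section 4, the recursors of $T_{n+1}$ suffice. The witnessed translation of (†) is the claim.

(iii) Consider the closed $CT_n$-terms modulo conversion among them. Every such term $e$ satisfies $e\Vdash e^*$, so each one of type $N$ converts to a numeral. The numeral is unique, since by (B) conversion preserves values.

These terms therefore form a model of $CT_n$ without ER, with the standard natural numbers at type $N$. So $s\approx t$ is true. A particular conversion is checked by computation, which does not use ER. ∎
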